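# The 3D magnetic Neumann Laplacian: two-term asymptotics without genericity, and an effective operator to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Kachmar, extending work of Helffer and Morame, proved a two-term asymptotic formula for the lowest Neumann eigenvalue under a magnetic field of constant intensity. They need two genericity assumptions. We remove both, treat every fixed eigenvalue, and obtain the optimal remainder $O(h^{3/2})$. Under the first assumption alone, we describe all eigenvalues below $\Theta_0h+\Lambda h^{4/3}$ modulo $O(h^\infty)$ by one-dimensional operators. This gives an explicit third term, complete expansions for any number of non-degenerate wells, and a Weyl law.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^3$ be bounded and smooth, with boundary $\Sigma$, inward normal $N$ and shape operator $S=-dN$. Let $A\in C^\infty(\overline\Omega;\mathbb R^3)$ and $B=\operatorname{curl}A$. Throughout we assume
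$$|B|=1\ \text{ on }\Sigma,\qquad |B|>\Theta_0\ \text{ on }\overline\Omega, \tag{H}$$
where $\Theta_0<1$ is the de Gennes constant. This includes the case $|B|\equiv1$ of [HK].

Let $P_h$ be the operator of the form $\mathfrak q_h(u)=\|(-ih\nabla-A)u\|^2$ on $H^1(\Omega)$, and let $\lambda_1(h)\le\lambda_2(h)\le\cdots$ be its eigenvalues.

**Model operators.** Let $\mu(\xi)$ be the lowest Neumann eigenvalue of $H(\xi)=D_\tau^2+(\tau-\xi)^2$ on $\mathbb R_+$. Its minimum is $\Theta_0=\mu(\xi_0)=\xi_0^2$, with positive normalized eigenfunction $\varphi$. Put
$$\delta_0=\tfrac12\mu''(\xi_0),\qquad \delta_1=\tfrac16\mu'''(\xi_0).$$
Let $\nu_1(\sigma)<\nu_2(\sigma)<\cdots$ be the eigenvalues of the Montgomery operator $M(\sigma)=D_z^2+(z^2-\sigma)^2$ on $\mathbb R$, with real normalized eigenfunctions $\psi_j(\sigma;z)$. Put
$$\hat\nu_0=\min\nu_1=\nu_1(\rho_0),\qquad m_3=\int(z^2-\rho_0)^3\,\psi_1(\rho_0;z)^2\,dz .$$

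**Geometry.** Let $\beta=B\cdot N$ on $\Sigma$ and $\Gamma=\{\beta=0\}$. This set is non-empty, since $\beta$ has mean zero on each component of $\Sigma$. Near $\Gamma$ we use the orthonormal tangent frame
$$e_1=\frac{B\times N}{\sqrt{1-\beta^2}},\qquad e_2=N\times e_1 .$$
On $\Gamma$ we have $e_2=B$. Write $\beta_j=d\beta(e_j)$ and $S_{ij}=Se_i\cdot e_j$, and define
$$\kappa=(\delta_0\beta_1^2+\beta_2^2)^{1/2},\qquad \ell=\big(\tfrac12\sqrt{\delta_0}\,\kappa\big)^{1/3},\qquad \gamma=\hat\nu_0\ell^2,\qquad \hat\gamma=\min_\Gamma\gamma .$$

The genericity assumptions of [HM, HK] are:

- **(C1)** $d\beta\ne0$ on $\Gamma$.
- **(C2)** $B$ is tangent to $\Gamma$ at only finitely many points.

Under (C1), $\kappa^2=|d\beta|^2\big(1-(1-\delta_0)(T\cdot B)^2\big)$, where $T$ is the unit tangent of $\Gamma$. So $\hat\gamma$ is the constant $\widehat\gamma_{0,\mathbf B}$ of [HK]. If (C1) fails, then $\hat\gamma=0$.

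### 1.2. Best previous results

- Under (C1) and (C2), $\lambda_1(h)=\Theta_0h+\hat\gamma h^{4/3}+O(h^{4/3+\eta})$ for some $\eta>0$. For constant $B$ this is due to Helffer and Morame [HM], with the upper bound also in Pan [P]. For $|B|\equiv1$ it is the main theorem of [HK].
- Without (C1), the known bounds are $-Ch^{5/4}\le\lambda_1(h)-\Theta_0h\le Ch^{4/3}$, with lower bound $-Ch^{4/3}$ for constant $B$. See [BDP] and the survey in its §2.3.
- Hérau and Raymond [HR] assume that $B$ is constant, that (C1) holds, and that $\gamma$ has a unique, non-degenerate minimum. They prove a four-term expansion of each $\lambda_n(h)$ with error $o(h^{5/3})$. They remark that their strategy can give a full expansion in that setting.
- For the ball with constant $B$, Fournais and Persson [FP] expand $\lambda_1(h)$ through the order $h^2$.

The variable-field results of [AAHR] concern a different regime, in which the leading-order local energy has a non-degenerate minimum.

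### 1.3. New results

**Theorem 1.** Assume only (H). For every fixed $n\ge1$,
$$\lambda_n(h)=\Theta_0h+\hat\gamma\,h^{4/3}+O(h^{3/2}).$$
The remainder cannot be replaced by $o(h^{3/2})$, even for $n=1$ and constant fields satisfying (C1) and (C2).

Now assume (C1). Define on $\Gamma$
$$V=-\varphi(0)^2\Big(\frac{S_{11}}3+\frac{S_{22}}2\Big)+\Big(\xi_0^3+\frac{\varphi(0)^2}6\Big)\partial_N|B|,$$
$$\gamma_1=V+\frac{\delta_1}{2\delta_0}\,\beta_2\,\frac{m_3\beta_2^2+(1-3m_3)\delta_0\beta_1^2}{\delta_0\beta_1^2+\beta_2^2}. \tag{1.1}$$

Orient each component of $\Gamma$ by $N\times\nabla\beta$, and parametrize it by $s\in\mathbb R/L\mathbb Z$, where
$$ds=\frac{\ell\kappa}{\sqrt{\delta_0}\,|d\beta|}\,|dx| .$$
Attach to each component the flux
$$\theta=\oint\big(h^{-1}A+\xi_0h^{-1/2}B\times N\big)\cdot dx .$$
Let $L^2_\theta(\Gamma)$ be the direct sum, over the components, of the $L^2$ spaces of functions with $g(s+L)=e^{-i\theta}g(s)$. Put
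$$\varepsilon=h^{1/6},\qquad \hbar=\varepsilon^2,\qquad Y=\hbar D_s .$$
For a symbol $p(s,\sigma)$ periodic in $s$, let $p^w=p^w(s,Y)$ be its Weyl quantization on $L^2_\theta(\Gamma)$.

**Theorem 2.** Assume (H) and (C1), and let $\Lambda>\max_\Gamma\gamma$. There exist $J$ and real symbols $p_j\sim\sum_{k\ge0}\varepsilon^kp_{j,k}$ in $C_b^\infty(\Gamma\times\mathbb R)$, $1\le j\le J$, with the following properties.

1. $\min(p_{j,0},\Lambda)=\min(\ell(s)^2\nu_j(\sigma),\Lambda)$ for $j\le J$, and $\ell^2\nu_j>\Lambda$ for $j>J$.
2. $p_{1,1}(s,\rho_0)=\gamma_1(s)$.
3. The min-max values $\lambda_n(E)$ of $E=\bigoplus_{j\le J}p_j^w$ satisfy
$$\sup_{n\ge1}\Big|\min\Big(\frac{\lambda_n(h)-\Theta_0h}{h^{4/3}},\Lambda\Big)-\min(\lambda_n(E),\Lambda)\Big|=O(h^\infty).$$

**Corollary 3.** Assume (H) and (C1). Let $\mathcal M=\{x\in\Gamma:\gamma(x)=\hat\gamma\}$ and $\hat\gamma_1=\min_{\mathcal M}\gamma_1$.

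**(a)** For every fixed $n$, with no assumption on $\mathcal M$,
$$\lambda_n(h)=\Theta_0h+\min_\Gamma\big(\gamma h^{4/3}+\gamma_1h^{3/2}\big)+O(h^{5/3}).$$
In particular, $\lambda_n(h)=\Theta_0h+\hat\gamma h^{4/3}+\hat\gamma_1h^{3/2}+o(h^{3/2})$.

**(b)** Suppose $\gamma''>0$ at every point $s_i$ of $\mathcal M$. Then each eigenvalue has a complete expansion
$$\lambda_n(h)\sim\Theta_0h+\hat\gamma h^{4/3}+\hat\gamma_1h^{3/2}+h^{5/3}\sum_{k\ge0}a_{n,k}h^{k/6}.$$
There are constants $d_i$ such that $(a_{n,0})_n$ is the non-decreasing rearrangement of the numbers
$$d_i+(k-\tfrac12)\,\ell(s_i)\sqrt{\gamma''(s_i)\,\nu_1''(\rho_0)},\qquad k\ge1,\quad s_i\in\mathcal M,\quad\gamma_1(s_i)=\hat\gamma_1 .$$

**(c)** For every $\Lambda>0$,
$$\#\{n:\lambda_n(h)\le\Theta_0h+\Lambda h^{4/3}\}=\frac{h^{-1/3}}{2\pi}\Big(\sum_{j\ge1}\iint_{\ell(s)^2\nu_j(\sigma)\le\Lambda}ds\,d\sigma+o(1)\Big).$$

To my knowledge, these statements go beyond the known ones even for constant fields. When (C1) fails, I do not identify a coefficient of $h^{3/2}$.

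**Method.** The two successive reductions, first de Gennes and then Montgomery, come from [HM] and [HR]. For constant $B$, the symbol $\ell^2\nu_1$ appears in [HR]. We also use Bloch's form of perturbation theory [Bl] and the almost invariant subspaces of adiabatic theory (see [Te]).

The additional ingredient is a coercivity estimate with no loss in powers of $h$ (Proposition 6). It comes from the spectral theorem for a single magnetic vector field on $\Sigma$. It handles singular sets $\Gamma$, and it shows that the formal construction misses no eigenvalue.

## 2. Facts from the literature

**(F1)** [FH, §3.2]. The minimum of $\mu$ is unique and non-degenerate, and $\liminf_{|\xi|\to\infty}\mu(\xi)>\Theta_0$. With $w=\tau-\xi_0$,
$$\int w\varphi^2=0,\qquad\int w^2\varphi^2=\frac{\Theta_0}2,\qquad\int w^3\varphi^2=\frac{\varphi(0)^2}6 .$$
Let $\mathcal R$ equal $(H(\xi_0)-\Theta_0)^{-1}$ on $\varphi^\perp$ and $0$ on $\varphi$. It maps Schwartz functions to Schwartz functions satisfying the Neumann condition.

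**(F2)** [He; FH, §3.3]. We have $\nu_1(\sigma)\to\infty$ as $|\sigma|\to\infty$, and the minimum of $\nu_1$ is unique and non-degenerate.

The $\nu_j$ and $\psi_j$ are analytic in $\sigma$, and each $\psi_j$ is an even or odd Schwartz function. The reduced resolvents preserve smooth families of Schwartz functions. Since $M(\sigma)\ge D_z^2+z^4/2-C$ for bounded $\sigma$, we also have $\inf_\sigma\nu_j(\sigma)\to\infty$ as $j\to\infty$.

**(F3)** [HM, Thm. 4.3; FH, §9.1, Prop. 9.1.2]. For $u\in H^1(\Omega)$,
$$\mathfrak q_h(u)\ge\int(hW_h-Ch^{5/4})|u|^2 .$$
Here $W_h=|B|$ at distance at least $2h^{3/8}$ from $\Sigma$. Closer to $\Sigma$, $W_h$ is the half-space ground energy for the field at the nearest boundary point, which is at least $\Theta_0+c|\beta|$. For $u\in H_0^1(\Omega)$, one may replace $W_h$ by $\min|B|$. None of this requires (C1).

Extend $\beta$ smoothly to $\overline\Omega$, constant along normals near $\Sigma$. By (H), for some $c>0$ and small $h$,
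$$\mathfrak q_h(u)\ge h\int(\Theta_0+c|\beta|-Ch^{1/4})|u|^2\qquad(u\in H^1), \tag{2.1}$$
$$\mathfrak q_h(u)\ge h(\Theta_0+c)\|u\|^2\qquad(u\in H^1_0). \tag{2.2}$$

**(F4)** [DS, Ch. 7–9; Z, Ch. 4, 5, 14]. We use the scalar semiclassical calculus: composition, $L^2$ bounds, the sharp Gårding inequality, the Weyl law and the functional calculus. The last says that, for $\zeta\in C_c^\infty$, the operator $\zeta(p^w)$ is pseudodifferential with leading symbol $\zeta(p_0)$. All terms of its symbol are supported in $p_0^{-1}(\operatorname{supp}\zeta)$.

All estimates are uniform in $\theta$. Indeed, take $\theta\in[0,2\pi)$. Conjugation by $e^{i\theta s/L}$ then reduces to periodic functions and shifts $\sigma$ by $O(\hbar)$.

## 3. The boundary layer

This section does not use (C1).

### 3.1. Comparison with a model form

Use coordinates $x=y+tN(y)$, with $y\in\Sigma$ and $0\le t<t_0$. Then $dx=\mathcal J\,dy\,dt$, where $\mathcal J=\det(1-tS)$.

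After a gauge change that is trivial on $\Sigma$, the potential has no $dt$ component in this collar. It is then a family $a_t$ of one-forms on $\Sigma$. From $dA(X,X')=B\cdot(X\times X')$ we get
$$da_0(e_1,e_2)=\beta,\qquad \partial_ta_t(X)=\big(B(y+tN)\times N\big)\cdot(1-tS)X .$$
Hence $a_t=a_0+t\omega+\frac12t^2\omega'+O(t^3)$, where $\omega(X)=(B\times N)\cdot X$ and
$$\omega(e_1)=\sqrt{1-\beta^2},\qquad\omega(e_2)=0,\qquad \omega'(e_1)|_\Gamma=\partial_N|B|-S_{11}. \tag{3.1}$$

Put $t=\varepsilon^3\tau$ and $v(y,\tau)=\varepsilon^{3/2}u(y,\varepsilon^3\tau)$. With $d$ the differential on $\Sigma$, define
$$\mathcal D=-i\varepsilon^3d-\varepsilon^{-3}a_0-\xi_0\omega,\qquad \Pi=-i\varepsilon^3d-\varepsilon^{-3}a_t=\mathcal D-w\omega-\tfrac12\varepsilon^3\tau^2\omega'+O(\varepsilon^6\tau^3).$$
For $u$ supported in the collar,
$$h^{-1}\mathfrak q_h(u)=\iint\big(|\partial_\tau v|^2+|(1-tS)^{-1}\Pi v|^2\big)\mathcal J\,dy\,d\tau. \tag{3.2}$$

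Extend $e_1,e_2$ from $\{|\beta|\le\frac12\}$ to smooth vector fields on $\Sigma$, and set
$$X_j=\mathcal D_{e_j}-\tfrac i2\varepsilon^3\operatorname{div}e_j .$$
Each $X_j$ is a symmetric first-order operator on a closed manifold. It is therefore essentially self-adjoint. Define, with norms in $L^2(\Sigma\times\mathbb R_+)$,
$$Q(v)=\|\partial_\tau v\|^2+\|(w-X_1)v\|^2+\|X_2v\|^2 .$$
Extend $\tau$ to $\Omega$ as $h^{-1/2}\operatorname{dist}(x,\Sigma)$, and put
$$\mathcal N(u)=\int_\Omega(1+\tau^4)\big(|u|^2+h^{-1}|(-ih\nabla-A)u|^2\big)dx .$$

**Lemma 4.** If $u$ is supported in $\{t<t_0,\ |\beta|\le C_1h^{1/4}\}$, then
$$|h^{-1}\mathfrak q_h(u)-Q(v)|+\big|\|u\|^2-\|v\|^2\big|\le C\varepsilon^3\mathcal N(u).$$

*Proof.* In (3.2), both $\mathcal J$ and $(1-tS)^{-1}$ equal $1+O(\varepsilon^3\tau)$. On the support, $\beta^2=O(\varepsilon^3)$. So by (3.1), $\Pi_{e_1}-(X_1-w)$ and $\Pi_{e_2}-X_2$ are multiplications by functions of size $O(\varepsilon^3(1+\tau^2))$. Expand the squares and use Cauchy–Schwarz. ∎

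### 3.2. Coercivity

**Lemma 5.** There is $c>0$ such that, for all $p\in\mathbb R$ and all $g$ in the form domain of $H(\xi_0)$,
$$Q_p(g):=\|g'\|^2+\|(w-p)g\|^2-\Theta_0\|g\|^2\ \ge\ c\big(p^2|\langle g,\varphi\rangle|^2+\|g-\langle g,\varphi\rangle\varphi\|^2\big).$$

*Proof.* Let $\pi_p$ be the ground state projection of $H(\xi_0+p)$.

For $|p|\le1$, (F1) and the spectral gap give $Q_p(g)\ge c(p^2\|g\|^2+\|(1-\pi_p)g\|^2)$. Since $\|\pi_p-\pi_0\|\le C|p|$, the claim follows.

For $|p|\ge1$, (F1) gives $\|g\|^2\le CQ_p(g)$, and hence also $\|(w-p)g\|^2\le CQ_p(g)$. Conclude with the identity
$$p\langle g,\varphi\rangle=\langle g,w\varphi\rangle-\langle(w-p)g,\varphi\rangle.\qquad∎$$

A **$\Lambda$-quasimode** is a family of normalized $u\in\operatorname{Dom}P_h$, defined along a sequence $h\to0$, such that
$$\|(P_h-\lambda)u\|=O(h^\infty)\quad\text{for some real }\lambda\le\Theta_0h+\Lambda h^{4/3}.$$

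**Proposition 6.** Let $u$ be a $\Lambda$-quasimode. There is a cutoff $\chi_h$, supported in $\{t<t_0,\ |\beta|\le C_1h^{1/4}\}$, such that $\|u-\chi_hu\|=O(h^\infty)$ and $\mathcal N(\chi_hu)\le C$.

Let $v$ be the rescaling of $\chi_hu$, and let $f=\int v\varphi\,d\tau$. Then, for $h$ small enough,
$$\|X_1f\|^2+\|X_2f\|^2+\|v-f\varphi\|^2\le C\big(\lambda/h-\Theta_0+C\varepsilon^3\big). \tag{3.3}$$
The constants $C,C_1$ depend only on $\Omega,A,\Lambda$.

*Proof.* For real Lipschitz $\Xi$ bounded by a power of $1/h$, the localization identity gives
$$\mathfrak q_h(\Xi u)=\lambda\|\Xi u\|^2+h^2\|u\nabla\Xi\|^2+O(h^\infty). \tag{3.4}$$

First take $\Xi=\tau^k$ with $k\ge1$. By (2.2),
$$\|\tau^ku\|^2\le Ck^2\|\tau^{k-1}u\|^2+O(h^\infty).$$
So $\|\tau^ku\|\le C_k$, and then $\mathfrak q_h(\tau^ku)\le C_kh$. It follows that $\mathcal N(u)\le C$, and that $u=O(h^\infty)$ in $L^2$ outside $\{t<t_0/2\}$.

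Next take $\Xi=\varrho^k$, where $\varrho=(h^{-1/4}|\beta|-C_0)_+$ and $C_0$ is large. By (2.1),
$$h^{5/4}\|\varrho^ku\|^2\le Ck^2h^{3/2}\|\varrho^{k-1}u\|^2+O(h^\infty).$$
So $\|\varrho^ku\|=O(h^{k/8})$, and $u=O(h^\infty)$ in $L^2(\{\varrho\ge1\})$.

Choose $\chi_h$ equal to $1$ on $\{t\le t_0/2,\ \varrho\le1\}$, supported in $\{t<t_0,\ \varrho\le2\}$, with $|\nabla\chi_h|\le Ch^{-1/4}$. Then $\mathcal N(\chi_hu)\le C$, and (3.4) gives $\mathfrak q_h(\chi_hu)=\lambda+O(h^\infty)$. By Lemma 4,
$$Q(v)-\Theta_0\|v\|^2\le\lambda/h-\Theta_0+C\varepsilon^3 .$$

The operator $X_1$ acts only in $y$. By the spectral theorem, a unitary map acting only in $y$ turns it into multiplication by a real function $p$. Applying Lemma 5 in each fibre gives
$$\|\partial_\tau v\|^2+\|(w-X_1)v\|^2-\Theta_0\|v\|^2\ge c\big(\|X_1f\|^2+\|v-f\varphi\|^2\big).$$
Finally, $\|X_2f\|\le\|X_2v\|$. This proves (3.3). ∎

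### 3.3. Proof of Theorem 1 when (C1) fails

Here $\hat\gamma=0$. Take local coordinates $y$ on $\Sigma$, centred at a point where $\beta=0$ and $d\beta=0$. Then $da_0=O(|y|^2)$. The radial gauge gives real functions $\phi_0,\phi_1$ with
$$a_0=d\phi_0+O(|y|^3),\qquad\omega=d\phi_1+O(|y|).$$
For $g$ in a fixed $n$-dimensional subspace of $C_c^\infty(\mathbb R^2)$, put
$$f=e^{i(\phi_0/h+\xi_0\phi_1/\sqrt h)}\,g(h^{-1/4}y).$$
Then $\|X_jf\|\le Ch^{1/4}\|f\|$. Since $\int w\varphi^2=0$,
$$Q(f\varphi)=\Theta_0\|f\|^2+\|X_1f\|^2+\|X_2f\|^2\le(\Theta_0+Ch^{1/2})\|f\|^2 .$$
Cutting off to $t<t_0$ costs $O(h^\infty)\|f\|^2$. The resulting functions $u$ satisfy $\mathcal N(u)\le C\|f\|^2$. Lemma 4 and the min-max principle give
$$\lambda_n(h)\le\Theta_0h+C_nh^{3/2}.$$

In particular, ground states are $1$-quasimodes. The left side of (3.3) is non-negative, so $\lambda_1(h)\ge\Theta_0h-Ch^{3/2}$. ∎

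## 4. Formal reduction under (C1)

### 4.1. Coordinates

Near $\Gamma$, let $G$ be the metric on $\Sigma$ for which $(\sqrt{\delta_0}\,e_1/\ell,\ e_2/\ell)$ is orthonormal. The parameter $s$ of §1.3 is the $G$-arclength of $\Gamma$. Let $(r,s)$ be Fermi coordinates for $G$, with $r$ of the same sign as $\beta$.

On $\Gamma$, the frame $(\partial_r,\partial_s)$ is $G$-orthonormal and has the orientation of $(e_1,e_2)$. Hence, on $\Gamma$, we have $\partial_r\beta=\kappa/\ell$ and
$$\sqrt{\delta_0}\,e_1=\ell(c_1\partial_r-c_2\partial_s),\qquad e_2=\ell(c_2\partial_r+c_1\partial_s),\qquad c_1=\frac{\sqrt{\delta_0}\beta_1}\kappa,\quad c_2=\frac{\beta_2}\kappa. \tag{4.1}$$
The area element is $\mathfrak m\,dr\,ds$, with $\mathfrak m=\sqrt{\delta_0}\,\ell^{-2}$ on $\Gamma$. By the definition of $\ell$,
$$da_0=\beta\,\mathfrak m\,dr\wedge ds=(2r+O(r^2))\,dr\wedge ds .$$
On the cover $s\in\mathbb R$ there are therefore real functions $\phi_0,\phi_1$ with
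$$a_0=d\phi_0+(r^2+O(r^3))\,ds,\qquad\omega=d\phi_1+O(r)\,ds ,$$
where the coefficients of $ds$ are periodic. Write
$$u=\varepsilon^{-5/2}\,\mathfrak m^{-1/2}\,e^{i(\phi_0/h+\xi_0\phi_1/\sqrt h)}\,\hat u(s,z,\tau),\qquad r=\varepsilon^2z,\quad t=\varepsilon^3\tau. \tag{4.2}$$
Then $\hat u(s+L,\cdot)=e^{-i\theta}\hat u(s,\cdot)$. The measure becomes $\mathcal J\,ds\,dz\,d\tau$, and the boundary condition becomes $\partial_\tau\hat u|_{\tau=0}=0$. For a smooth real function $\alpha$,
$$\mathcal D_{\partial_r}=\varepsilon D_z+O(\varepsilon^3),\qquad \mathcal D_{\partial_s}=\varepsilon(Y-z^2)+\varepsilon^2\alpha(s)z+O(\varepsilon^3\langle z\rangle^3). \tag{4.3}$$
The errors in (4.3) are multiplication operators.

Let $\mathcal L$ be $h^{-1}P_h$ in these variables. By (3.2),
$$\mathcal L=-\mathcal J^{-1}\partial_\tau\mathcal J\partial_\tau+\mathcal J^{-1}\sum_{i,j}\Pi_{e_i}^*\,\mathcal Jg^{ij}\,\Pi_{e_j},\qquad g^{ij}=(1-tS)^{-2}e_i\cdot e_j, \tag{4.4}$$
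where adjoints refer to $ds\,dz$.

Taylor expansion in $r$ and $t$ gives $\mathcal L\sim\sum_{k\ge0}\varepsilon^k\mathcal L_k$. Each $\mathcal L_k$ has order at most two in $(Y,D_z,\partial_\tau)$, with coefficients periodic in $s$ and polynomial in $(z,\tau)$. On the coordinate patch, the remainder after $k$ terms has coefficients $O(\varepsilon^k\langle z,\tau\rangle^{C_k})$.

For the rest of §4 we use formal series in $\varepsilon$ of Weyl symbols in $(s,\sigma)$. **All products are Moyal products** with $\hbar=\varepsilon^2$. They agree with pointwise products up to a relative error $O(\varepsilon^2)$. The notation $O(\varepsilon^k)$ means divisibility by $\varepsilon^k$.

Put $W=z^2-\sigma$. By (4.1) and (4.3), there are real functions $\alpha_j(s)$ with
$$X_j=\varepsilon Z_j+\varepsilon^2\alpha_j(s)z+O(\varepsilon^3),$$
where, pointwise in $(s,\sigma)$,
$$Z_1=\ell\delta_0^{-1/2}(c_1D_z+c_2W),\qquad Z_2=\ell(c_2D_z-c_1W),\qquad\delta_0Z_1^2+Z_2^2=\ell^2M(\sigma). \tag{4.5}$$

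We now expand (4.4), using (3.1) and the following facts:

- $\beta^2=O(\varepsilon^4)$ and $\Pi_{e_2}=X_2+O(\varepsilon^3)=O(\varepsilon)$.
- $g^{ij}=\delta_{ij}+2\varepsilon^3\tau S_{ij}+O(\varepsilon^4)$ and $\mathcal J=1-\varepsilon^3\tau\operatorname{tr}S+O(\varepsilon^4)$.
- The terms $\pm\frac i2\varepsilon^3\operatorname{div}e_1$ cancel in $\Pi_{e_1}^*\Pi_{e_1}$ at order $\varepsilon^3$.

The result is
$$\mathcal L=H(\xi_0)+\mathcal V,\qquad\mathcal V=-2wX_1+X_1^2+X_2^2+\varepsilon^3\mathcal C+O(\varepsilon^4), \tag{4.6}$$
where, with coefficients evaluated on $\Gamma$,
$$\mathcal C=(S_{11}+S_{22})\partial_\tau+2S_{11}\tau w^2+(\partial_N|B|-S_{11})\tau^2w .$$
We have $\int\varphi\varphi'=-\varphi(0)^2/2$, as well as
$$2\tau w^2-\tau^2w=w^3-\xi_0^2w,\qquad \tau^2w=w^3+2\xi_0w^2+\xi_0^2w .$$
So (F1) gives $\langle\mathcal C\varphi,\varphi\rangle=V$.

### 4.2. The intertwining symbols

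**Proposition 7.** For each $j\ge1$ there are formal series
$$U_j=\varphi(\tau)\psi_j(\sigma;z)+O(\varepsilon),\qquad \tilde p_j=\ell^2\nu_j(\sigma)+\varepsilon\tilde p_{j,1}+\cdots$$
such that
$$\mathcal LU_j=U_j(\Theta_0+\varepsilon^2\tilde p_j).$$
The coefficients of $U_j$ are smooth in $(s,\sigma)\in\Gamma\times\mathbb R$, Schwartz in $(z,\tau)$, and satisfy the Neumann condition. The series $\tilde p_j$ is real, and $\tilde p_{1,1}(s,\rho_0)=\gamma_1(s)$.

*Proof.* **Step 1: eliminating $\tau$.** Consider the equations
$$K=\int\varphi\,\mathcal V\Phi\,d\tau,\qquad\Phi=\varphi-\mathcal R(\mathcal V\Phi-\Phi K). \tag{4.7}$$
The coefficients of $K$ are sought as differential operators in $z$, polynomial in $(z,\sigma)$ and smooth in $s$. Those of $\Phi$ are finite sums of such operators multiplied by Schwartz functions of $\tau$.

Since $\mathcal V=O(\varepsilon)$, the equations determine $K$ and $\Phi$ order by order. We have $\int\varphi\Phi\,d\tau=1$, so $\mathcal V\Phi-\Phi K$ is orthogonal to $\varphi$. Applying $H(\xi_0)-\Theta_0$ to the second equation gives
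$$\mathcal L\Phi=\Phi(\Theta_0+K).$$

Since $\int w\varphi^2=0$, we have $K=O(\varepsilon^2)$. Using $\mathcal R\varphi=0$, we obtain
$$\Phi=\varphi+\varphi_1X_1+\varphi_2X_1^2+O(\varepsilon^3),\qquad\varphi_1=2\mathcal R(w\varphi),\quad\varphi_2=2\mathcal R(w\varphi_1).$$
Therefore
$$K=(1-2\langle w\varphi_1,\varphi\rangle)X_1^2+X_2^2-2\langle w\varphi_2,\varphi\rangle X_1^3+\varepsilon^3V+O(\varepsilon^4).$$

For $\mathcal V=-2wp+p^2$ with $p$ scalar, (4.7) is the Rayleigh–Schrödinger recursion for $\mu(\xi_0+p)-\Theta_0$. So the coefficients of $X_1^2$ and $X_1^3$ above are $\delta_0$ and $\delta_1$. By (4.5),
$$\varepsilon^{-2}K=\ell^2M(\sigma)+\varepsilon K_1+O(\varepsilon^2),$$
where, pointwise in $(s,\sigma)$,
$$K_1=V+\delta_1Z_1^3+\delta_0\alpha_1(Z_1z+zZ_1)+\alpha_2(Z_2z+zZ_2).$$

**Step 2: eliminating $z$.** We solve $\varepsilon^{-2}K\Psi_j=\Psi_j\tilde p_j$, with $\Psi_j=\psi_j+\sum_{k\ge1}\varepsilon^k\Psi_{j,k}$. At order $k$ the equation reads
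$$\ell^2(M(\sigma)-\nu_j)\Psi_{j,k}=\tilde p_{j,k}\psi_j+(\text{terms already determined}).$$
The eigenvalue $\nu_j$ is simple. So orthogonality to $\psi_j$ fixes $\tilde p_{j,k}$, and the reduced resolvent gives $\Psi_{j,k}$. In particular, $\tilde p_{j,1}=\langle K_1\psi_j,\psi_j\rangle$.

The series $U_j=\Phi\Psi_j$ satisfies the required equation and the boundary condition.

**Step 3: making the symbol real.** Put $(U,U')=\iint\overline U\mathcal JU'\,dz\,d\tau$. Complex conjugation reverses Moyal products, so $\overline{(U,U')}=(U',U)$. The form (4.4) of $\mathcal L$ and the Neumann condition give $(U_j,\mathcal LU_j)=(\mathcal LU_j,U_j)$.

Thus both $\mathfrak n=(U_j,U_j)=1+O(\varepsilon)$ and $\mathfrak n\tilde p_j$ are real. Define the real series $\mathfrak n^{\pm1/2}$ by the binomial formula. Replace $U_j$ by $U_j\mathfrak n^{-1/2}$, and $\tilde p_j$ by
$$\mathfrak n^{1/2}\tilde p_j\mathfrak n^{-1/2}=\mathfrak n^{-1/2}(\mathfrak n\tilde p_j)\mathfrak n^{-1/2}.$$
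The equation is preserved and the new symbol is real. It differs from the old one by $O(\varepsilon^2)$, because scalar symbols commute modulo $\varepsilon^2$.

**Step 4: the subprincipal term.** Let $\langle\cdot\rangle$ denote the expectation in the real even state $\psi_1(\rho_0;\cdot)$.

Symmetric operators with purely imaginary coefficients have expectation zero. Also $\langle zW\rangle=0$ by parity. So the terms containing $\alpha_1,\alpha_2$ contribute nothing, and neither do the terms of $Z_1^3$ that are odd in $D_z$.

Since $[D_z,[D_z,W]]=-2$,
$$D_z^2W+D_zWD_z+WD_z^2=\tfrac32(D_z^2W+WD_z^2)+1 .$$
We have $D_z^2\psi_1=(\hat\nu_0-W^2)\psi_1$ and $\langle W\rangle=-\frac12\nu_1'(\rho_0)=0$. So this operator has expectation $1-3m_3$. Consequently
$$\langle K_1\rangle=V+\delta_1\ell^3\delta_0^{-3/2}\big(m_3c_2^3+(1-3m_3)c_1^2c_2\big).$$
Since $\ell^3\delta_0^{-3/2}=\kappa/(2\delta_0)$, this is (1.1). ∎

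## 5. Proof of Theorem 2

We use the following standard lemma, and include its proof.

**Lemma 8.** Let $P$ be self-adjoint, and let $E$ be self-adjoint on a finite-dimensional space $\mathcal F$. Let $U:\mathcal F\to\operatorname{Dom}P$ satisfy
$$\|U^*U-1\|\le\tfrac12,\qquad\|PU-UE\|\le\eta .$$
Then there is a self-adjoint $\mathcal B$, with $\|\mathcal B\|\le C\eta$, such that $U\mathcal F$ reduces $P+\mathcal B$ and the restriction is unitarily equivalent to $E$. The constant $C$ is absolute.

*Proof.* Put $T=U^*U$. The symmetry of $U^*PU$ gives $\|[T,E]\|\le C\eta$. The binomial series then gives $\|[T^{-1/2},E]\|\le C\eta$.

So $I=UT^{-1/2}$ is an isometry, and $\Delta=PI-IE$ has norm at most $C\eta$. Moreover, $I^*\Delta$ is self-adjoint. The operator
$$\mathcal B=-\Delta I^*-I\Delta^*+II^*\Delta I^*$$
is self-adjoint and satisfies $(P+\mathcal B)I=IE$. ∎

Put $\mathcal P=h^{-4/3}(P_h-\Theta_0h)$.

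**Step 1: quasimodes lie mostly in finitely many bands.** Let $u$ be a $\Lambda$-quasimode, with $v,f$ as in Proposition 6. By (3.3),
$$\|v-f\varphi\|\le C\varepsilon,\qquad\|\mathcal Df\|\le C\varepsilon .$$
Let $\hat f(s,z)$ correspond to $f$ under the unitary tangential part of (4.2). It is supported in $|z|\le C\varepsilon^{-1/2}$. There, the terms after the leading ones in (4.3) are $O(\varepsilon^{3/2})$. Hence, for small $h$,
$$\|D_z\hat f\|^2+\|(z^2-Y)\hat f\|^2\le C_*,$$
where $C_*$ depends only on $\Omega,A,\Lambda$.

Expand $\hat f$ in the eigenfunctions of $Y$, and then in those of $M(\sigma)$. This gives an orthogonal decomposition
$$\hat f=\sum_j\psi_j(Y;z)f_j,\qquad f_j\in L^2_\theta(\Gamma),\qquad\sum_j\langle\nu_j(Y)f_j,f_j\rangle\le C_* .$$
By (F2), we can choose $J$ and $\chi_0\in C_c^\infty(\mathbb R;[0,1])$ so that $\nu_j(\sigma)\ge4C_*$ whenever $j>J$ or $\chi_0(\sigma)\ne1$. Enlarge $J$ so that $\ell^2\nu_j>\Lambda$ for $j>J$. With $g_j=\chi_0(Y)f_j$,
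$$\Big\|\hat f-\sum_{j\le J}\psi_j(Y;z)g_j\Big\|\le\frac12. \tag{5.1}$$
Finally, fix $R\ge\Lambda$ such that $\ell^2\nu_j\le R$ on $\Gamma\times\operatorname{supp}\chi_0$ for all $j\le J$. The choices of $J,\chi_0,R$ do not depend on the quasimode.

**Step 2: an almost invariant subspace.** Choose $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near the compact set
$$\{\sigma:(\min\nolimits_\Gamma\ell^2)\,\nu_1(\sigma)\le R+2\}.$$
Multiplying coefficients pointwise by $\chi(\sigma)$, take Borel sums
$$p_j\sim\chi\tilde p_j+(1-\chi)(R+2),\qquad\mathsf U_j\sim\chi U_j .$$
We choose $p_j$ real and equal to $R+2$ for large $|\sigma|$. We choose $\mathsf U_j$ compactly supported in $\sigma$ and satisfying the Neumann condition. Assertions 1 and 2 of the theorem then hold.

The operator $E-(R+2)$ is compact. So the spectral subspace $\mathcal F$ of $E$ for $(-\infty,R+1]$ is finite-dimensional.

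Fix a cutoff $\vartheta(r,t)$ supported in the coordinate patch, equal to $1$ near $r=t=0$, and with $\partial_t\vartheta|_{t=0}=0$. Using (4.2), define
$$\mathcal U:L^2_\theta(\Gamma)^J\to\operatorname{Dom}P_h,\qquad\mathcal Ug=\vartheta\sum_{j\le J}\mathsf U_j^wg_j .$$
We apply (F4) with $(z,\tau)$ as parameters. All symbol seminorms of $\mathsf U_j$, and of its $(z,\tau)$-derivatives, decay rapidly in $(z,\tau)$. This controls the Taylor remainders of $\mathcal L$, and it shows that $\vartheta$ only produces errors $O(\varepsilon^\infty)$. In particular, $\mathcal U$ is uniformly bounded into $L^2(\Omega)$, and
$$\mathcal Ug=\varphi\sum_{j\le J}\psi_j(Y;z)\chi(Y)g_j+O(\varepsilon)\|g\|\quad\text{in }L^2(ds\,dz\,d\tau),\qquad\mathcal U^*\mathcal U=\chi(Y)^2+O(\varepsilon). \tag{5.2}$$

By Proposition 7, every term in the symbol of $\mathcal P\mathcal U-\mathcal UE$ vanishes in the interior of $\{\chi=1\}$.

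Take $\zeta\in C_c^\infty((-2,R+2))$ equal to $1$ on $[-1,R+1]$. For small $h$, $\zeta(E)$ is the identity on $\mathcal F$. All terms of its symbol are supported in a compact subset of the interior of $\{\chi=1\}$. Composing with $\zeta(E)$ gives
$$\|(\mathcal P\mathcal U-\mathcal UE)|_{\mathcal F}\|=O(h^\infty),\qquad\|\mathcal Ug\|^2=(1+O(\varepsilon))\|g\|^2\quad(g\in\mathcal F).$$
Lemma 8 provides $\mathcal B=O(h^\infty)$ such that $\mathcal U\mathcal F$ reduces $\mathcal P+\mathcal B$, with restriction unitarily equivalent to $E|_{\mathcal F}$.

**Step 3: no eigenvalue is missed.** The operator $\mathcal P+\mathcal B$ has compact resolvent. Suppose that, along a sequence $h\to0$, it has a normalized eigenfunction $u\perp\mathcal U\mathcal F$ with eigenvalue at most $\Lambda$. Then $u$ is a $\Lambda$-quasimode.

Let $g=(g_j)_{j\le J}$ be as in Step 1. We have $\chi=1$ on $\operatorname{supp}\chi_0$. So Proposition 6, (5.1) and (5.2) give
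$$\|u-\mathcal Ug\|\le\tfrac12+o(1).$$
The weight $\mathcal J=1+O(\varepsilon^3\tau)$ contributes only $o(1)$ here, because $\chi_hu$ and $\mathcal Ug$ have bounded moments in $\tau$.

Take $\zeta_0\in C_c^\infty((-1,R+1))$ equal to $1$ on $[0,R]$. By the choice of $R$, we have $(1-\zeta_0(E))\chi_0(Y)=O(\varepsilon)$. So $g$ is within $O(\varepsilon)$ of $\zeta_0(E)g\in\mathcal F$. Hence
$$\operatorname{dist}(u,\mathcal U\mathcal F)\le\tfrac12+o(1),$$
which contradicts $u\perp\mathcal U\mathcal F$.

Thus, for small $h$, the operators $\mathcal P+\mathcal B$ and $E$ have the same eigenvalues in $(-\infty,\Lambda]$, with multiplicities. Since $\|\mathcal B\|=O(h^\infty)$, the min-max principle gives assertion 3. ∎

## 6. Consequences

### 6.1. Proof of Corollary 3

Part (c) follows from Theorem 2, applied with a larger $\Lambda$, and the Weyl law for each $p_j^w$. The level sets of $\ell^2\nu_j$ have measure zero, because $\nu_j$ is analytic and non-constant.

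For (a) and (b), note that $\inf p_{j,0}>\hat\gamma$ for $j\ge2$. So only $E_1=p_1^w$ matters.

Put $\Delta_\sigma=\min(1,|\sigma-\rho_0|)$. By (F2) and Theorem 2,
$$p_{1,0}\ge\gamma(s)+2c\Delta_\sigma^2,\qquad|p_{1,1}-\gamma_1(s)|\le C\Delta_\sigma .$$
Therefore
$$p_1\ge\gamma(s)+\varepsilon\gamma_1(s)+c\Delta_\sigma^2-C\varepsilon^2,\qquad\min p_1=\min_\Gamma(\gamma+\varepsilon\gamma_1)+O(\varepsilon^2). \tag{6.1}$$

We use wave packets. Fix a point $(s_*,\sigma_*)$. For $g\in\mathcal S(\mathbb R)$, put
$$g_\varepsilon(s)=\varepsilon^{-1/2}e^{i\sigma_*s/\hbar}g\Big(\frac{s-s_*}\varepsilon\Big),\qquad\mathcal Tg=\sum_{k\in\mathbb Z}e^{ik\theta}g_\varepsilon(\cdot+kL).$$
On bounded subsets of $\mathcal S(\mathbb R)$, the map $\mathcal T$ preserves inner products modulo $O(\varepsilon^\infty)$. By the covariance of Weyl quantization,
$$E_1\mathcal Tg=\mathcal T\,p_1^w(s_*+\varepsilon x,\ \sigma_*+\varepsilon D_x)\,g. \tag{6.2}$$
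On Schwartz functions, the right side can be expanded to any order by Taylor's formula.

**(a)** The sharp Gårding inequality gives $E_1\ge\min p_1-C\varepsilon^2$.

Conversely, let $(s_*,\sigma_*)$ be a minimum point of $p_1$. The gradient vanishes there, so (6.2) gives $(E_1-\min p_1)\mathcal Tg=O(\varepsilon^2)$. Letting $g$ range over a fixed $n$-dimensional space gives $\lambda_n(E_1)\le\min p_1+C_n\varepsilon^2$. Now use (6.1) and Theorem 2.

**(b)** The set $\mathcal M$ is finite. At $(s_i,\rho_0)$, with $s_i\in\mathcal M$, the operator in (6.2) has the expansion
$$\hat\gamma+\varepsilon\gamma_1(s_i)+\varepsilon^2\Big(\mathcal H_i+\sum_{k\ge1}\varepsilon^k\mathcal H_{i,k}\Big).$$
The $\mathcal H_{i,k}$ are symmetric polynomials in $(x,D_x)$, and
$$\mathcal H_i=\tfrac12\gamma''(s_i)x^2+\tfrac12\ell(s_i)^2\nu_1''(\rho_0)D_x^2+(\text{a real affine function of }x,D_x).$$
This is a shifted harmonic oscillator. Its eigenvalues are simple and have the form stated in (b).

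Let $\mathcal H$ be the direct sum of the $\mathcal H_i$ with $\gamma_1(s_i)=\hat\gamma_1$. Fix $a\notin\operatorname{spec}\mathcal H$, and let $n_a$ be the number of eigenvalues of $\mathcal H$ below $a$.

For each of these eigenvalues, apply the Rayleigh–Schrödinger recursion in its own well, take a Borel sum, and apply $\mathcal T$. This gives $n_a$ asymptotically orthonormal quasimodes of $E_1$ with error $O(\varepsilon^\infty)$. Their quasi-eigenvalues have real power series expansions in $\varepsilon$. By Lemma 8, $E_1$ has $n_a$ eigenvalues, counted with multiplicity, with these expansions.

It remains to show that, for small $\varepsilon$, $E_1$ has at most $n_a$ eigenvalues of the form $\hat\gamma+\varepsilon\hat\gamma_1+\varepsilon^2a'$ with $a'\le a$. By (6.1) and non-degeneracy,
$$p_1-\hat\gamma-\varepsilon\hat\gamma_1\ge c\big(\operatorname{dist}(s,\mathcal M)^2+\Delta_\sigma^2\big)-C\varepsilon^2 .$$
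Replace the two squares by comparable smooth functions and apply the sharp Gårding inequality. It follows that $a'\ge-C$, and that a corresponding normalized eigenfunction $g$ satisfies
$$\|\operatorname{dist}(s,\mathcal M)\,g\|+\|\min(1,|Y-\rho_0|)\,g\|\le C\varepsilon. \tag{6.3}$$

Put $g^i(x)=\varepsilon^{1/2}(e^{-i\rho_0s/\hbar}g)(s_i+\varepsilon x)$. By the second bound in (6.3), the spectral part of $g$ in $\{|Y-\rho_0|>1\}$ is $O(\varepsilon)$. The remaining part rescales to a family bounded in $H^1_{\rm loc}$. So, along a subsequence, $a'$ converges and each $g^i$ converges in $L^2_{\rm loc}$. By the first bound in (6.3), no mass is lost. Hence orthonormal families have orthonormal limits in $\bigoplus_iL^2(\mathbb R)$.

Now test the eigenvalue equation against wave packets with profiles in $C_c^\infty$, using (6.2).

- If $\gamma_1(s_i)>\hat\gamma_1$, dividing by $\varepsilon$ shows that the limit of $g^i$ is zero.
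- If $\gamma_1(s_i)=\hat\gamma_1$, dividing by $\varepsilon^2$ shows that the limit lies in $\ker(\mathcal H_i-\lim a')$.

So there are at most $n_a$ such eigenvalues. Ordering the finitely many formal series lexicographically gives the expansions of the first $n_a$ eigenvalues. Since $a$ can be taken arbitrarily large, (b) follows from Theorem 2. ∎

### 6.2. End of the proof of Theorem 1

If (C1) fails, the formula was proved in §3.3. If (C1) holds, it follows from Corollary 3(a).

For optimality, take $B=(0,0,1)$ and $\Omega=\{x_1^2+x_2^2+ax_3^2<1\}$ with $a>0$. Then $\Gamma$ is the equator, and (C1) and (C2) hold. On $\Gamma$,
$$S_{11}=1,\qquad S_{22}=a,\qquad\beta_1=0,\qquad\beta_2=-a .$$
So the coefficient of $h^{3/2}$ is
$$\gamma_1=-\frac{\varphi(0)^2}3-a\Big(\frac{\varphi(0)^2}2+\frac{\delta_1m_3}{2\delta_0}\Big).$$
Since $\varphi(0)\neq0$, this vanishes for at most one value of $a$. ∎

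### 6.3. The helical field in the ball

Take the example of [HK]: $\Omega$ is the unit ball and $B=-(\cos qx_3,\sin qx_3,0)$ with $q>0$. Here $\beta=-B\cdot x$, and
$$d\beta(X)=-B\cdot X-X_3\,(x\cdot\partial_3B).$$
On $\Gamma$ we have $|x\cdot\partial_3B|=q\sqrt{1-x_3^2}$. The third component of $e_2$ is zero, and that of $e_1$ has modulus $\sqrt{1-x_3^2}$. Hence
$$\beta_2=-1,\qquad\beta_1^2=q^2(1-x_3^2)^2,\qquad\gamma=2^{-2/3}\hat\nu_0\delta_0^{1/3}(1+\delta_0\beta_1^2)^{1/3}.$$

The minima of $\gamma$ are therefore the two poles, for every $q$. They are degenerate, of quartic order. (Proposition 3.4 of the April 2022 preprint of [HK] places them elsewhere, because the square on $|T\cdot B|$ is dropped in that computation.)

By (1.1), $\gamma_1$ is a smooth function of $\beta_1^2\in[0,q^2]$. So $\gamma+\varepsilon\gamma_1$ is increasing in $\beta_1^2$ for small $\varepsilon$. Corollary 3(a) gives, for every fixed $n$ and $q$,
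$$\lambda_n(h)=\Theta_0h+2^{-2/3}\hat\nu_0\delta_0^{1/3}h^{4/3}-\Big(\frac56\varphi(0)^2+\frac{\delta_1m_3}{2\delta_0}\Big)h^{3/2}+O(h^{5/3}).$$
The first three terms do not depend on the pitch of the helix.
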